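\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Defi}[Lem]{Definition}

\def\C{\mathbf C}
\def\Q{\mathbf Q}
\def\m{\mathfrak m}
\def\g{\gamma}
\def\l{\lambda}
\def\s{\sigma}
\def\w{\omega}
\def\ord{\mathop{\rm ord}\nolimits}
\def\Res{\mathop{\rm Res}\nolimits}
\def\dv{\mathop{\rm div}\nolimits}
\def\ini{\mathop{\rm in}\nolimits}
\def\fin{\hfill $\diamond$\medskip}

\title{Decomposition in bunches \\ of the polar of an arbitrary hypersurface germ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract.}\footnote{Math. classification numbers: 32S25, 32S50, 20F36.}
Let $f$ be a reduced Weierstrass polynomial in any number of variables, with no condition on its discriminant. We attach a tree to $f$ and factor the polar $\partial f/\partial Y$ into bunches indexed by the inner vertices. We compute their degrees and their resultants with the factors of $f$. For quasi-ordinary $f$ this is the decomposition of Garc\'\i a Barroso and Gonz\'alez P\'erez. The bunches correspond to the orbits of pieces in the canonical reduction of the braid monodromy group of $f$, and the degree of a bunch is minus an Euler characteristic. This group forces no finer decomposition: it is always the braid monodromy group of a surface germ whose bunches are all irreducible.
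\end{quote}

\section*{Introduction}

The topology of a plane curve germ does not determine that of its polar curve, but it forces the polar to split into {\it bunches} of branches having prescribed contact with the curve. This was found by Merle \cite{Me} for a branch, in connection with Teissier's polar invariants \cite{T}. It was extended to reduced curves by Kuo and Lu, Eggers, Garc\'\i a Barroso and Wall (see \cite{KL}, \cite{E}, \cite{GB} and \cite{W}). L\^e, Michel and Weber related the polar curve to the Waldhausen decomposition of the link complement in \cite{LMW}.

In higher dimension, the theorems of this kind known to us concern {\it quasi-ordinary} polynomials, whose discriminant is a monomial times a unit. Popescu-Pampu \cite{PP} treated the case where the product of the polynomial and its derivative is quasi-ordinary. Garc\'\i a Barroso and Gonz\'alez P\'erez proved in Theorem 2 of \cite{GG} that, for every quasi-ordinary polynomial, the Eggers-Wall tree gives the {\it type} of the bunch decomposition. They also showed that the type, with the degrees of the irreducible factors, gives back the tree. Garc\'\i a Barroso and Gwo\'zdziewicz extended the decomposition to higher derivatives in \cite{GGw}.

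The introduction of \cite{GG} suggests reaching general hypersurfaces through Jung's method. The obstacle, pointed out in a related setting in section 2 of that paper, is that a factorization found after a modification of the base need not descend to the original germ.

In this paper we remove the quasi-ordinary hypothesis. Along each arc of the base the roots of $f$ form a Kuo-Lu tree, which now varies with the arc. We keep the sets of roots which appear in all these trees, and call them {\it clusters}. Their Galois orbits are the vertices of a tree, labelled by divisors in place of exponents. The decomposition theorem holds for this tree (Theorem \ref{main}), and the factorization extends to the derivatives of all orders (Proposition \ref{higher}). The type determines the tree for a class of polynomials containing all irreducible and all quasi-ordinary ones, and the degrees of the factors are not needed for this (Theorem \ref{conv}). An example shows that this converse is false without a restriction.

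We then show that the decomposition is topological. The clusters are the sets of roots enclosed by the canonical reduction curves of the {\it braid monodromy group} of $f$ (Theorem \ref{top}). One step is a local analogue of the irreducibility of the monodromy of non-isotrivial families of Riemann surfaces (see Shiga \cite{Sh} and McMullen \cite{Mc}). We prove it directly with the modular function.

Finally we prove that the decomposition is optimal. Among the polynomials with a given braid monodromy group, the least number of irreducible factors of the polar is exactly the number of bunches (Theorem \ref{opt}). The key is a connectedness property of the critical points, which we obtain from a residue computation.

All statements are relative to a given finite projection, which may be generic. We do not claim that the tree depends only on the embedded topological type of $f=0$.

\section{Weierstrass polynomials, their clusters of roots and the Eggers-Wall tree}

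Let $R=\C\{X_1,\dots,X_d\}$. Let $f\in R[Y]$ be a reduced Weierstrass polynomial of degree $n\geq 2$, with irreducible factors $f_1,\dots,f_s$. We write $f^{(k)}$ for its $k$-th derivative with respect to $Y$, made monic, and $f_Y=f^{(1)}$.

Fix a finite Galois extension $L$ of the fraction field of $R$, with group $\Gamma$, which splits $f$ and its derivatives. The integral closure $S$ of $R$ in $L$ is the local ring of a normal germ $(V,o)$, finite over $(\C^d,0)$. Its maximal ideal is denoted by $\m$. We write $x\doteq y$ when $x/y$ is a unit of $S$. The sets of roots of $f$ and of $f_i$ are denoted by $Z$ and $Z_i$. Roots of the derivatives are always counted with multiplicity. For $0\neq x\in S$ we put
\[
[x]=\frac1{|\Gamma|}\,\dv\prod_{\s\in\Gamma}\s x .
\]
This is an effective $\Q$-divisor on $(\C^d,0)$. It is zero only when $x$ is a unit, and we have $[xy]=[x]+[y]$ and $[\s x]=[x]$.

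Fix $0\neq\delta\in R$ which is divisible in $S$ by all non-zero differences of roots of $ff_Y$, and outside whose zero set $V\to\C^d$ is unramified. An {\it arc} is a holomorphic germ $\g:(\C,0)\to(V,o)$, with parameter $t$, such that $\delta\circ\g\neq0$. We put $\ord_\g x=\ord_t(x\circ\g)$. For $x,y\in S$ with $y\ne0$ we have the valuative criterion
\begin{equation}\label{val}
x/y\in S\iff \ord_\g x\geq\ord_\g y\ \mbox{ for every arc }\g .
\end{equation}
Indeed, if $x/y\notin S$ then $x/y$ is unbounded near $o$, by normality. The closure of its graph then contains $(o,\infty)$, and it contains a curve through this point on which $y\delta$ is not identically zero.

\begin{Defi}
A non-empty set $B\subset Z$ is a cluster if
\begin{equation}\label{clu}
\frac{a-b}{a-c}\in\m\quad\mbox{ for all } a,b\in B \mbox{ and } c\in Z\setminus B .
\end{equation}
\end{Defi}

The word is borrowed from \cite{DDMM}, where the base is a discretely valued field. A {\it ball} along the arc $\g$ is a non-empty set $A\subset Z$ such that $\ord_\g(a-b)>\ord_\g(a-c)$ for $a,b\in A$ and $c\in Z\setminus A$. By (\ref{val}), the clusters are the sets which are balls along every arc. Hence two clusters are nested or disjoint. The set $Z$ and the singletons are clusters.

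We choose a root $a_B$ in each cluster $B$. By (\ref{clu}) we have $a-c\doteq a_B-c$ for $a\in B$ and $c\notin B$. If $|B|\geq2$, the {\it children} of $B$ are the maximal clusters properly contained in $B$, and $r(B)\geq2$ is their number. We call $B$ {\it rigid} if the differences $a_C-a_{C'}$, for distinct children $C,C'$, are all equal up to units. A {\it transversal} of $B$ is a set consisting of one root from each child.

\begin{Lem}\label{trans}
Let $W$ be a transversal of a cluster $B$.
\begin{enumerate}
\item Let $\emptyset\ne W'\subset W$ satisfy $(a-b)/(a-c)\in\m$ for all $a,b\in W'$ and $c\in W\setminus W'$. Then $|W'|=1$ or $W'=W$.
\item Suppose there are $a\neq b$ in $W$ such that, for each $x\in W$, the ratio $z(x)=(x-a)/(b-a)$ or its inverse lies in $S$. Then $B$ is rigid.
\end{enumerate}
\end{Lem}
{\em Proof.}
In 1, the union of the children which meet $W'$ is a ball along every arc, by the ultrametric inequality. So it is a cluster, and it must be a child of $B$ or $B$ itself.

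In 2, the set $\{x\in W : z(x)\in S\}$ satisfies the hypothesis of 1, because $1/z(c)\in\m$ for $c$ outside it. It contains $a$ and $b$, so it is $W$. Each fibre of $x\mapsto z(x)(o)$ also satisfies that hypothesis, and it differs from $W$ since $z(a)=0$ and $z(b)=1$. Hence $z(x)-z(x')$ is a unit for $x\neq x'$.
\fin

The $\Gamma$-orbits of clusters form a rooted tree, in which $P\leq Q$ if a cluster of $P$ contains a cluster of $Q$. Its leaves are the orbits of singletons, which we identify with $Z_1,\dots,Z_s$. The other vertices are called {\it inner}. An inner vertex is {\it rigid} if its clusters are.

\begin{Defi}
The Eggers-Wall tree $\theta(f)$ is this tree with the following data.
\begin{itemize}
\item Each vertex $P$ has a weight $N(P)$, the number of clusters in $P$. In particular $N(Z_i)=\deg f_i$.
\item Each pair $Q,Q'$ of successors of a vertex, possibly equal, has a label $v(Q,Q')$. It is the mean of the divisors $[a_C-a_{C'}]$, where $C\in Q$ and $C'\in Q'$ are distinct children of a same cluster. There is no label if there is no such pair.
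\end{itemize}
\end{Defi}

None of this depends on $L$. Since $\Gamma$ is transitive on $Q$, the mean may be computed with $C$ fixed. For an inner vertex $P$ and $B\in P$ we put
\begin{equation}\label{cP}
c_P=N(P)\,(r(B)-1)=\Big(\sum_{Q\ {\rm successor\ of}\ P}N(Q)\Big)-N(P).
\end{equation}

\begin{Rem}\label{qo}
{\rm If $f$ is quasi-ordinary then each $a-b$ is a fractional monomial times a unit, and for fixed $a$ the exponents are totally ordered (see \cite{GG}, Lemma 1). So the balls do not depend on the arc, they are the clusters, and every inner vertex is rigid. Identify an exponent $\l\in\Q^d$ with the divisor $\sum\l_j\dv X_j$. Then $\theta(f)$ is the Eggers-Wall tree of \cite{GG} without its initial edge, and $c_P$ is the coefficient of $P$ in the chain denoted there by $-\partial\g_f$.}
\end{Rem}

\section{Decomposition in bunches and braid monodromy}

For a root $\tau$ of $f_Y$ and an arc $\g$, let $A_\g(\tau)$ be the set of $a\in Z$ for which $\ord_\g(\tau-a)$ is maximal.

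\begin{The}\label{main}
Let $f\in R[Y]$ be any reduced Weierstrass polynomial of degree $n\ge2$.
\begin{enumerate}
\item The smallest cluster $B(\tau)$ containing $A_\g(\tau)$ does not depend on $\g$. For each inner vertex $P$, the polynomial $b_P=\prod_{B(\tau)\in P}(Y-\tau)$ belongs to $R[Y]$, and
\[
f_Y=\prod_P b_P,\qquad \deg b_P=c_P .
\]
\item Put $\nu_i(P)=\frac1{c_P}\dv\Res_Y(f_i,b_P)$. For any $B\in P$ we have
\begin{equation}\label{nu}
\nu_i(P)=\frac1{r(B)-1}\sum_{a\in Z_i\cap B}\ \sum_{C\not\ni a}[a-a_C]\ +\sum_{a\in Z_i\setminus B}[a-a_B],
\end{equation}
where $C$ runs through the children of $B$. This divisor is determined by $\theta(f)$.
\item If $P$ is rigid, every monic factor $h$ of $b_P$ satisfies $\dv\Res_Y(f_i,h)=(\deg h)\,\nu_i(P)$.
\end{enumerate}
\end{The}

We call the $b_P$ the {\it bunches} of $f_Y$. Following \cite{GG}, the {\it type} of the decomposition is the unordered family of columns $(\nu_1(P),\dots,\nu_s(P);c_P)$. Consider the condition
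\begin{center}
(H)\quad every vertex with at least two successors is rigid.
\end{center}
It holds if $f$ is quasi-ordinary. It also holds if $f$ is irreducible, since the tree is then a chain. Under (H) all the labels at an inner vertex $P$ have a common value $v(P)$. If $P_1<\dots<P_m=P$ is the path from the root to $P$, we put $v(P_0)=0$ and
\begin{equation}\label{mu}
\mu(P)=\sum_{j=1}^m\frac{v(P_j)-v(P_{j-1})}{N(P_j)} .
\end{equation}

\begin{The}\label{conv}
If $f$ satisfies {\rm (H)}, then $\nu_i(P)=(\deg f_i)\,\mu(P\wedge Z_i)$, where $\wedge$ is the infimum in the tree, and the vectors $(\nu_i(P))_i$ are pairwise distinct. Among the polynomials satisfying {\rm (H)}, the type alone determines $\theta(f)$, and in particular the degrees of the $f_i$.
\end{The}

By Remark \ref{qo}, Theorems \ref{main} and \ref{conv} contain Theorem 2 of \cite{GG}. For irreducible $f$ they give Merle's formulas in any dimension, with the divisors $v(P)$ in the role of the characteristic exponents.

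\medskip

On the complement of the discriminant in a small ball of $\C^d$, the roots of $f$ define a map to the space of $n$-point subsets of $\C$. The image of the fundamental group is the {\it braid monodromy group} $G(f)$ (see for instance \cite{Lo}, section 1.4.2). It is a subgroup of the braid group on $n$ strands, which we consider up to conjugacy, and it does not depend on the radius of the ball.

Let $\Sigma$ be the plane $\C$ punctured at the $n$ roots over a general base point. A point of $V$ over the base point identifies the punctures with $Z$. By a {\it curve} we mean an isotopy class of simple closed curves of $\Sigma$ enclosing at least $2$ and at most $n-1$ punctures. The group $G(f)$ acts on the set of curves. A curve is {\it periodic} if its orbit is finite. It is {\it canonical} if it is periodic and has geometric intersection number zero with every periodic curve. The canonical curves form the {\it canonical reduction system} of the group (see \cite{BLM} and \cite{Iv}). They cut $\Sigma$ into {\it pieces}, which are permuted by $G(f)$.

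\begin{The}\label{top}
Sending a curve to the set of roots it encloses is a bijection from the canonical curves of $G(f)$ onto the clusters $B$ with $1<|B|<n$. The inner vertices $P$ of $\theta(f)$ correspond in this way to the orbits of pieces, and
\[
\deg b_P=-\chi(\Sigma_P),
\]
where $\Sigma_P$ is the union of the pieces in the orbit. A cluster is rigid if and only if all the curves in its piece are periodic.
\end{The}

Thus $G(f)$ determines the weighted tree, its rigid vertices and the degrees of the bunches. The labels, and hence the type, are topological too. Indeed, $v(Q,Q')$ is a known multiple of the divisor of a $\Gamma$-invariant product of differences of roots. The order of this product along a component of the discriminant is a winding number, which is read from the braid of a meridian.

\begin{The}\label{opt}
For every $f$ there is a reduced Weierstrass polynomial $g\in\C\{X_1,X_2\}[Y]$ with $G(g)=G(f)$ such that all the bunches of $g_Y$ are irreducible. Hence the least number of irreducible factors of the polar, among all polynomials with braid monodromy group $G(f)$, is the number of orbits of pieces.
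\end{The}

In particular, a braid monodromy group is compatible with an irreducible polar if and only if its canonical reduction system is empty.

\section{Roots of the derivatives along arcs}

\subsection{A reminder of the Kuo-Lu lemma}

Fix an arc $\g$, and view the elements of $S$ as series in $t$. Let $A$ be a ball with $|A|\geq2$, and choose $a_0\in A$. The {\it height} $\l=\l(A)$ is the least order of a difference of two elements of $A$. Put
\[
D_\g(A)=\{x\in S:\ord_\g(x-a_0)\geq\l\},
\]
so that $D_\g(A)\cap Z=A$. For $x\in D_\g(A)$, let $z_A(x)$ be the coefficient of $t^\l$ in $x-a_0$. The fibres of $z_A$ on $A$ are the maximal balls properly contained in $A$. Put $F_A(z)=\prod_{a\in A}(z-z_A(a))$.

A root $\tau$ of $f_Y$ is {\it attached} to $A$ if $\tau\in D_\g(A)$ and $F_A(z_A(\tau))\neq0$. In that case $A_\g(\tau)=A$. The next lemma is due to Kuo and Lu \cite{KL} for $k=1$; see \cite{GGw} for all $k$.

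\begin{Lem}\label{KL}
\begin{enumerate}
\item For $k\leq|A|$, exactly $|A|-k$ roots of $f^{(k)}$ lie in $D_\g(A)$. Their images by $z_A$ are the roots of the $k$-th derivative of $F_A$.
\item Every root $\tau$ of $f_Y$ is attached to a ball, and $\tau\in D_\g(A)$ if and only if $A_\g(\tau)\subset A$.
\item For $a\in A$ we have $\sum_\tau\ord_\g(a-\tau)=\sum_{b\in A\setminus\{a\}}\ord_\g(a-b)$, where $\tau$ runs through the roots of $f_Y$ in $D_\g(A)$.
\end{enumerate}
\end{Lem}
{\em Proof.}
Let $H$ be a monic polynomial with roots in $S$. The coefficient of the lowest power of $t$ in $H(a_0+t^\l z)$ is a non-zero constant times
\begin{equation}\label{init}
\prod_{H(x)=0,\ x\in D_\g(A)}(z-z_A(x)).
\end{equation}
Applying this to $f$ and $f^{(k)}$, and differentiating in $z$, we get 1.

So the roots attached to $A$ correspond to the zeros of $F_A'/F_A$. Their number is one less than the number of maximal balls properly contained in $A$. Summing, we find $|A|-1$ roots attached to balls contained in $A$. They lie in $D_\g(A)$, so they are all the roots of $f_Y$ there. With the case $A=Z$, this gives 2.

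In 3, each term on either side is the height of a ball $A'$ with $a\in A'\subset A$. On both sides the number of terms which are at least $\l(A')$ is $|A'|-1$.
\fin

\subsection{A separation lemma}

The next lemma lets factorizations descend from the arcs to the germ. It plays the role of the irreducibility criterion of \cite{GG}.

\begin{Lem}\label{sep}
Let $x_1,\dots,x_m\in S$ and $0\le l\le m$. Suppose that for each arc $\g$ there is a set $I_\g$ of $l$ indices such that $\ord_\g x_i>\ord_\g x_j$ for $i\in I_\g$ and $j\notin I_\g$. Then $I_\g$ does not depend on $\g$.
\end{Lem}
{\em Proof.}
We may assume $0<l<m$. For $|I|=l$ put $p_I=\prod_{j\notin I}x_j$, and let $e=\sum_Ip_I$. Along $\g$, the order of $p_{I_\g}$ is finite and strictly less than that of the other $p_I$. By (\ref{val}), each $p_I/e$ lies in $S$. Its value at $o$, computed along $\g$, is $1$ if $I=I_\g$ and $0$ otherwise. This value does not depend on $\g$.
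\fin

\section{The proofs of the results on the bunches and their type}

We write $x_+=\max(x,0)$.

\begin{Pro}\label{higher}
Let $1\leq k<n$. For a cluster $B$ with $|B|>k$, the family $T_k(B)$ of roots of $f^{(k)}$ in $D_\g(B)$ does not depend on $\g$. Put $T_k(B)=\emptyset$ if $|B|\leq k$. Let $b_{B,k}$ be the monic polynomial whose roots are the elements of $T_k(B)$ lying in no $T_k(C)$, for $C$ a child of $B$. Then, for each inner vertex $P$, the product $b_{P,k}=\prod_{B\in P}b_{B,k}$ belongs to $R[Y]$, and
\[
f^{(k)}=\prod_Pb_{P,k},\qquad \deg b_{P,k}=N(P)\Big((|B|-k)_+-\sum_C(|C|-k)_+\Big).
\]
\end{Pro}
{\em Proof.}
By Lemma \ref{KL}.1 we can apply Lemma \ref{sep}, with $l=|B|-k$, to the differences between the roots of $f^{(k)}$ and $a_B$. This gives the first assertion.

The sets $D_\g(B)$ are nested or disjoint as the clusters are, and $T_k(Z)$ consists of all the roots of $f^{(k)}$. This gives the factorization and the degrees. Since $\Gamma$ permutes the arcs, $\s T_k(B)=T_k(\s B)$. So the coefficients of $b_{P,k}$ lie in $S^\Gamma=R$.
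\fin

For quasi-ordinary $f$, a factorization of $f^{(k)}$ indexed by the tree is given in Theorem 10.4 of \cite{GGw}.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Write $T=T_1$ and $b_B=b_{B,1}$. By Lemma \ref{KL}.2, we have $\tau\in T(B)$ if and only if $A_\g(\tau)\subset B$. So $B(\tau)$ does not depend on $\g$, and the roots of $b_B$ are those with $B(\tau)=B$. Their number is $r(B)-1$. Assertion 1 now follows from Proposition \ref{higher}.

Let $a\in Z$. If $a\notin B$ and $\tau\in T(B)$, then $a-\tau$ and $a-a_B$ have the same order along every arc. By (\ref{val}), $a-\tau\doteq a-a_B$, and so $b_B(a)\doteq(a-a_B)^{r(B)-1}$. If $a\in B$, Lemma \ref{KL}.3 and (\ref{val}) give
\[
\prod_{\tau\in T(B)}(a-\tau)\doteq\prod_{b\in B\setminus\{a\}}(a-b).
\]
Divide by the same relation for the child containing $a$. Each other child $C$ contributes $(a-a_C)^{|C|-1}$ to the left side and $(a-a_C)^{|C|}$ to the right side, up to units. Hence $b_B(a)\doteq\prod_{C\not\ni a}(a-a_C)$. Since $\dv\Res_Y(f_i,b_P)=N(P)\sum_{a\in Z_i}[b_B(a)]$, we obtain (\ref{nu}).

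A cluster in $Q$ contains $\deg f_i/N(Q)$ roots of $f_i$ if $Q\leq Z_i$, and none otherwise. A cluster in $P$ has $N(Q)/N(P)$ children in each successor $Q$. Grouping the terms of (\ref{nu}) by orbits of children of $B$ and of the clusters containing $B$, we see that $\nu_i(P)$ is a combination of labels with coefficients given by the weights. This proves 2.

Let $B$ be rigid, and let $\w=a_C-a_{C'}$ for two distinct children. Along any arc, a ball which is contained in $B$ and in no child equals $B$. So each root $\tau$ of $b_B$ is attached to $B$ along every arc, and
\begin{equation}\label{rig}
\tau-a\doteq\w\quad\mbox{ for all }a\in B .
\end{equation}
Therefore $[f_i(\tau)]$ is the same for all the roots of $b_B$, and by conjugation for all the roots of $b_P$. This proves 3.
\fin

\noindent{\bf Proof of Theorem \ref{conv}.}
Suppose first that $P\leq Z_i$. Let $P_1<\dots<P_m=P$ be the path from the root, let $B_1\supset\dots\supset B_m=B$ be clusters in these orbits, and put $e_j=|Z_i\cap B_j|=\deg f_i/N(P_j)$.

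The first term of (\ref{nu}) is $e_mv(P_m)$. The roots of $f_i$ in $B_j\setminus B_{j+1}$ contribute $(e_j-e_{j+1})v(P_j)$ to the second term. This is clear if $P_j$ is rigid. Otherwise $P_j$ has a single successor, so each child of $B_j$ contains $e_{j+1}$ roots of $f_i$, and the claim follows from the definition of the label. Summation by parts gives $\nu_i(P)=(\deg f_i)\mu(P)$.

If $P\not\leq Z_i$, then $P\wedge Z_i$ has at least two successors and is rigid. In this case (\ref{nu}) gives $\nu_i(P)=\nu_i(P\wedge Z_i)$. This proves the formula.

By (\ref{clu}), $v$ is strictly increasing along the tree, and $v(P_1)>0$ because $Z\subset\m$. So $\mu$ is positive and strictly increasing. We claim that
\[
P\leq P'\iff\nu_i(P)\leq\nu_i(P')\ \mbox{ for all }i .
\]
The direct implication follows from the formula. For the converse, choose $i$ with $P\leq Z_i$. Then $\mu(P)\leq\mu(P'\wedge Z_i)$, and both vertices lie on the path to $Z_i$. Hence $P\leq P'\wedge Z_i\leq P'$.

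So the vectors $(\nu_i(P))_i$ are distinct, and the type determines the order on the inner vertices. The leaf $Z_i$ is a successor of the least vertex at which $\nu_i$ is maximal. The vector of the root is a non-zero divisor times $(\deg f_i)_i$, and $\sum\deg f_i=1+\sum c_P$. This determines the $\deg f_i$. Then (\ref{cP}) gives all the weights, starting from the leaves. Finally the formula gives $\mu$, and (\ref{mu}) gives $v$.
\fin

\section{A topological characterization of the bunch decomposition}

In this section we prove Theorem \ref{top}. We represent $V$ by the inverse image of a small ball of $\C^d$, and put $V^*=V\setminus\{\delta=0\}$. It is a connected unramified Galois cover of the complement of $\delta=0$. The image of $\pi_1(V^*)$ has finite index in $G(f)$, and the groups $G(f)$ and $\Gamma$ induce the same permutations of $Z$.

Shrink $V$ so that all the ratios (\ref{clu}) have modulus less than $1/100$. For $y\in V^*$ and a cluster $B$ with $|B|\ge2$, let $B(y)\subset\C$ be the set of values at $y$ of the roots in $B$. Let $\alpha_B(y)$ be the circle centred at the barycentre of $B(y)$, with radius twice the diameter of $B(y)$. These circles are disjoint and vary continuously with $y$, and $\alpha_B(y)$ encloses exactly the roots in $B$. So $G(f)$ permutes the curves $\alpha_B$, for $1<|B|<n$, as $\Gamma$ permutes the clusters. In particular these curves are periodic.

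They cut $\Sigma$ into surfaces $\Sigma_B$, one for each cluster with $|B|\ge2$. The surface $\Sigma_B$ is a sphere with $r(B)+1$ holes, so $\chi(\Sigma_B)=1-r(B)$. A curve in $\Sigma_B$ is called {\it interior} if it encloses at least two children of $B$, but not all of them.

\begin{Lem}\label{cross}
A periodic curve has intersection number zero with every $\alpha_B$.
\end{Lem}
{\em Proof.}
Choose an arc $\g$, and take the base point on the loop $|t|=\epsilon$, for $\epsilon$ small. The braid of this loop acts on curves as a product $M=\prod T_A^{e_A}$ of Dehn twists about disjoint circles $\alpha_A$, one for each ball $A$ with $1<|A|<n$. Here $e_A=\l(A)-\l(A^+)>0$, where $A^+$ is the next larger ball. This classical description follows by induction: after a translation and division by $t^{\l(A)}$, the maximal balls inside $A$ stay in disjoint fixed discs.

For such a product, Proposition 3.4 of \cite{FM} states that
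\[
\Big|\,i(M\beta,\beta')-\sum e_A\,i(\alpha_A,\beta)\,i(\alpha_A,\beta')\Big|\leq i(\beta,\beta'),
\]
where $i$ is the geometric intersection number. Hence $i(M^k\beta,\beta)=k\sum e_A\,i(\alpha_A,\beta)^2$ for $k\geq1$. If $\beta$ is periodic this is bounded, so all the $i(\alpha_A,\beta)$ vanish. The clusters are among the balls.
\fin

\begin{Lem}\label{fixed}
If $B$ is rigid, every curve in $\Sigma_B$ is periodic.
\end{Lem}
{\em Proof.}
Use the coordinate $z=(Y-a_B)/\w$, with $\w$ as in (\ref{rig}). As $y\to o$, the roots in each child $C$ tend to a point $z_C$, these points are distinct, and the roots outside $B$ tend to infinity. After shrinking $V$, a fixed large disc with small discs around the $z_C$ removed contains no root for any $y\in V^*$. Every curve in $\Sigma_B$ can be drawn in this region, and it is therefore fixed by $\pi_1(V^*)$.
\fin

\begin{Lem}\label{modular}
If an interior curve of $\Sigma_B$ is periodic, then $B$ is rigid.
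\end{Lem}
{\em Proof.}
Let $W$ be a transversal of $B$, and let $W'$ be the part of $W$ enclosed by the curve. Then $2\leq|W'|<|W|$. Take $a\neq b$ in $W'$ and $c\in W\setminus W'$. We claim that
\[
\varrho=\frac{b-a}{c-a}:V^*\longrightarrow\C\setminus\{0,1\}
\]
belongs to $S$.

Forget the other roots, and normalize $a,b,c$ to $0,\varrho,1$. Then $\pi_1(V^*)$ acts on the curves of a sphere with four punctures through $\varrho_*$. Here the free group $\pi_1(\C\setminus\{0,1\})$ is identified by point pushing with the pure mapping class group of that sphere (see \cite{FM}, section 4.2). Our curve becomes a curve around $0$ and $\varrho$. It cuts the sphere into two pairs of pants, so its stabilizer is generated by its Dehn twist $T$. This twist corresponds to a simple loop around $0$, which is a member of a free basis.

By periodicity, each element of the image of $\varrho_*$ has a positive power in $\langle T\rangle$. In a free group this forces the element to lie in $\langle T\rangle$. The covering of $\C\setminus\{0,1\}$ with group $\langle T\rangle$ is the punctured unit disc. The covering map is the modular function $\Lambda(q)=16q+\cdots$, which is holomorphic on the whole disc. Thus $\varrho=\Lambda\circ q$ for a holomorphic function $q$ on $V^*$ with $|q|<1$. Since $V$ is normal, $q$ extends to $V$, and $|q(o)|<1$ by the maximum principle. This proves the claim.

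By Lemma \ref{trans}.1, we can choose $a,b,c$ so that $\varrho$ is a unit. For $x\in W'$ the claim gives $(x-a)/(c-a)\in S$, hence $(x-a)/(b-a)\in S$. For $x\in W\setminus W'$ it gives $(b-a)/(x-a)\in S$. So $B$ is rigid by Lemma \ref{trans}.2.
\fin

\noindent{\bf Proof of Theorem \ref{top}.}
By Lemma \ref{cross} the curves $\alpha_B$ are canonical, and any other periodic curve $\beta$ is an interior curve of some $\Sigma_B$. Then $B$ is rigid by Lemma \ref{modular}. Take a curve in $\Sigma_B$ enclosing exactly two children, one inside $\beta$ and one outside. It is periodic by Lemma \ref{fixed}, and it cannot be made disjoint from $\beta$. So $\beta$ is not canonical.

Therefore the pieces are the $\Sigma_B$, and $-\chi(\Sigma_P)=N(P)(r(B)-1)=c_P$. The last assertion follows from Lemmas \ref{fixed} and \ref{modular}, since a piece with no interior curve has $r(B)=2$, and then $B$ is rigid.
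\fin

\section{The optimality of the decomposition}

We say that two roots of $f_Y$ {\it collide} if, along some arc, they are attached to the same ball $A$ and have the same image by $z_A$. Colliding roots belong to the same $b_B$. We first produce enough collisions. We then show that a collision allows us to merge two irreducible factors of the polar without changing the group.

\subsection{Collisions in a non-rigid cluster}

\begin{Pro}\label{conn}
If $B$ is not rigid, any two roots of $b_B$ are joined by a chain of collisions.
\end{Pro}

The proof uses a matrix of divided differences. It is a spectral projector of the differentiator construction studied by Pereira in \cite{Pe}, but we need no result from there.

\medskip
\noindent{\em Proof.}
Let $I$ be a class of roots of $b_B$ for the equivalence relation generated by collisions. Let $m\geq1$ be its cardinality, with multiplicities, and put $r=r(B)$. We must show that $m\geq r-1$.

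Write $f'=\partial f/\partial Y$, and let $u\in L(Y)$ be the sum of the polar parts of $f/f'$ at the points of $I$. For $a,b\in Z$ put $u[a,b]=(u(a)-u(b))/(a-b)$ if $a\ne b$, and $u[a,a]=u'(a)$. Then
\begin{equation}\label{res}
u[a,b]=-\sum_{\tau}\ \mathop{\rm res}_{Y=\tau}\frac{f\,dY}{f'\cdot(Y-a)(Y-b)}\ \in S[1/\delta],
\end{equation}
where $\tau$ runs through the distinct points of $I$. Since $\sum_b(Y-b)^{-1}=f'/f$ and $-\sum_a(Y-a)^{-2}=(f'/f)'$, the rows of the symmetric matrix $(u[a,b])$ have sum $0$, and its trace is $m$.

Its rank is at most $m$. Indeed, $u=p/q$ with $\deg p<\deg q=m$. So $q(a)q(b)u[a,b]$ is the value at $(a,b)$ of $(p(x)q(y)-p(y)q(x))/(x-y)$, a polynomial of degree less than $m$ in each variable.

\smallskip
{\it Step 1: the entries lie in $S$.} Fix an arc, and group the elements of $I$ according to the ball $A$ to which they are attached and to the value $z_0=z_A(\tau)$. Since $I$ is closed under collisions, a group consists of all the roots of $f_Y$ in $D_\g(A)$ with value $z_0$. Substitute $Y=a_0+t^\l z$. For small $t\neq0$, the contribution of the group to (\ref{res}) is
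\[
-\frac1{2\pi i}\oint\frac{E_aE_b}{\sum_{c\in Z}E_c}\,dz,\qquad E_c=\frac1{z-t^{-\l}(c-a_0)},
\]
taken on a fixed small circle around $z_0$. As $t\to0$, the function $E_c$ tends uniformly on the circle to $1/(z-z_A(c))$ if $c\in A$, and to $0$ otherwise. The denominator tends to $F_A'/F_A$, which has no zero on the circle. So the contribution has a finite limit, and $u[a,b]\in S$ by (\ref{val}).

The limit is zero unless $a,b\in A$, and then it depends only on $z_A(a)$ and $z_A(b)$. Now $A$ is contained in $B$ and in no child of $B$. So each child is either disjoint from $A$ or contained in a fibre of $z_A$. It follows that $\beta(a,b):=u[a,b](o)$ vanishes unless $a,b\in B$, and that it depends only on the children containing $a$ and $b$.

\smallskip
{\it Step 2: $\beta$ is constant on pairs of distinct children.} Colour each edge $ab$ of the complete graph on a transversal $W$ by the number $\beta(a,b)$. For every triangle $abc$ we have
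\[
(a-b)\,(u[a,b]-u[b,c])=(a-c)\,(u[a,c]-u[b,c]).
\]
This has three consequences for the ratio $(a-b)/(a-c)$.
\begin{itemize}
\item[(i)] If the triangle is not monochromatic, the ratio or its inverse lies in $S$.
\item[(ii)] If the triangle has three colours, the ratio is a unit.
\item[(iii)] If $\beta(a,c)=\beta(b,c)\neq\beta(a,b)$, the ratio lies in $\m$.
\end{itemize}

Suppose that a triangle $abc$ has three colours. For any other $x\in W$, one of the triangles $abx$ and $acx$ is not monochromatic. By (i) and (ii), $(x-a)/(b-a)$ or its inverse lies in $S$. Then $B$ is rigid by Lemma \ref{trans}.2, a contradiction. So no triangle has three colours.

Fix an arc, and call an edge $ab$ {\it long} if $\ord_\g(a-b)$ is minimal. By (iii), two adjacent long edges have the same colour. The long edges form a complete multipartite graph on $W$, which is connected, so they all have the same colour $\beta_0$.

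Suppose that other colours occur. Let $W'$ be a connected component, with at least two vertices, of the graph of edges whose colour is not $\beta_0$. These edges are not long, so $W'$ lies in one part of the multipartite graph, and $W'\neq W$. If $ab$ is such an edge in $W'$ and $c\in W\setminus W'$, then (iii) gives $(b-c)/(a-c)\in1+\m$. Multiplying along paths, we get the same for all $a,b\in W'$. This contradicts Lemma \ref{trans}.1.

\smallskip
{\it Step 3: conclusion.} The row sums give $\beta(a,a)=\beta_0-\beta_0|B|/|C|$ for $a$ in a child $C$. The trace is $m\neq0$, so $\beta_0\neq0$. Hence the matrix $(\beta(a,b))_{a,b\in W}$ is the sum of a matrix of rank one and an invertible diagonal matrix. Its rank is at least $r-1$ and at most $m$.
\fin

\subsection{Preparing the rigid clusters}

Let $B$ be rigid, with stabilizer $\Gamma_B$ and barycentre $m_B\in S$, and let $\w$ be as in (\ref{rig}). The formula $\kappa(\s)=(\s\w/\w)(o)$ defines a character of $\Gamma_B$. Replacing $\w$ by the mean of the $\kappa(\s)^{-1}\s\w$, which changes it by a unit, we may assume that $\s\w=\kappa(\s)\w$.

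For $x\in m_B+\w S$ put $z(x)=((x-m_B)/\w)(o)$. Then $z(\s x)=\kappa(\s)z(x)$ for $\s\in\Gamma_B$. Along any arc, $z$ agrees with $z_B$ up to an affine map. The children of $B$ have distinct values $z_C$. By (\ref{rig}) and Lemma \ref{KL}.1, the values $z(\tau)$ of the roots of $b_B$ are the zeros of
\begin{equation}\label{log}
\sum_C\frac{|C|}{z-z_C}.
\end{equation}

We say that $f$ is {\it prepared} if, for each rigid $B$, the group $\Gamma_B$ is transitive on the set of zeros of (\ref{log}). This depends only on the permutation action of $\Gamma$ on $Z$ and on the weighted configurations $(z_C)$ up to affine maps.

\begin{Lem}\label{prep}
For every $f$ there is a prepared $g\in R[Y]$ with $G(g)=G(f)$.
\end{Lem}
{\em Proof.}
We first note that, given $k\geq2$ positive numbers $m_j$, there are distinct non-zero $w_j$ such that $\sum m_j/(w-w_j)$ vanishes only at $w=0$. Indeed, the $k-1$ homogeneous equations $\sum_j m_jx_j^l=0$, for $1\leq l<k$, have a non-zero solution. Its non-zero coordinates take $k$ distinct values, since otherwise a Vandermonde determinant would force a sum of some $m_j$ to vanish. For $w_j=1/x_j$ the function vanishes to order $k-1$ at $0$, and its numerator has degree $k-1$.

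Let $B$ be rigid and let $q$ be the order of $\kappa$. Then
\[
\prod_C(z-z_C)^{|C|}=z^{m_0}\prod_{j=1}^k(z^q-w_j)^{m_j},
\]
with $m_0\geq0$, $k\geq1$ and distinct non-zero $w_j$. For $w=z^q$, the function (\ref{log}) equals
\[
qz^{q-1}\Big(\frac{m_0/q}{w}+\sum_j\frac{m_j}{w-w_j}\Big).
\]
We choose new distinct non-zero values of the $w_j$ as follows.
\begin{itemize}
\item If $m_0>0$, we apply the first paragraph to the $k+1$ weights and translate the first point to $0$. The bracket then has a single zero $w^*\neq0$, and the zeros of (\ref{log}) are the solutions of $z^q=w^*$.
\item If $m_0=0$ and $k\ge2$, we arrange that the bracket vanishes only at $0$. If $m_0=0$ and $k=1$, we keep $w_1$. In both cases $z=0$ is the only zero of (\ref{log}).
\end{itemize}
In all cases the zeros form one orbit of $\Gamma_B$.

Join the old $(w_j)$ to the new ones by a path of tuples of distinct non-zero numbers. It lifts to paths $z_C(\epsilon)$, for $0\le\epsilon\leq1$, which are pairwise distinct and satisfy $z_{\s C}(\epsilon)=\kappa(\s)z_C(\epsilon)$. Put
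\[
a_\epsilon=a+(z_C(\epsilon)-z_C)\,\w\quad\mbox{ for $a$ in a child $C$ of $B$}.
\]
This is $\Gamma_B$-equivariant. Extend it equivariantly to the conjugates of $B$, and put $a_\epsilon=a$ for the remaining roots. Then $\prod_a(Y-a_\epsilon)$ is a Weierstrass polynomial over $R$.

The ratios $(a_\epsilon-b_\epsilon)/(a-b)$ are units of $S$, continuous in $\epsilon$. By compactness they have no zero on a fixed neighbourhood of $o$, so the braid monodromy group is constant. The clusters and their rigidity do not change either. The ratios have value $1$ at $o$ unless $a$ and $b$ lie in distinct children of a conjugate of $B$. So the configurations of the other rigid clusters are unchanged, and we can treat the rigid vertices one after the other.
\fin

\subsection{Merging two factors of the polar}

\begin{Lem}\label{merge}
Let $f$ be prepared, and let $f_Y=h_1\cdots h_l$ be its factorization into monic irreducible polynomials, with repetitions. Suppose that a root of $h_1$ collides with a root of $h_2$. Then there is a prepared $g$, with coefficients in $d+3$ variables, such that $G(g)=G(f)$ and $g_Y$ has fewer than $l$ irreducible factors.
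\end{Lem}
{\em Proof.}
Suppose the collision takes place along $\g$, at the ball $A$ of height $\l$ and at the value $z_0$. Write $a(t)=a\circ\g$, and let $\bar\g$ be the projection of $\g$ to $\C^d$. We turn the arc into a divisor by a base change, and then perturb the roots along this divisor.

\smallskip
{\it The base change.} For a large integer $K$ put
\[
\Phi:(\C^{d+2},0)\to(\C^d,0),\qquad\Phi(\xi,\eta,X)=\bar\g(\xi\eta)+\xi^KX,
\]
and let $R_1=\C\{\xi,\eta,X\}$. Every neighbourhood of the origin contains a slice $\xi=\xi_0\neq0$, $\eta=0$, which $\Phi$ maps isomorphically onto a ball centred at $0$. Hence $G(\Phi^*f)=G(f)$. Restriction to such a slice also shows that each $\Phi^*h_j$ is irreducible.

\smallskip
{\it The perturbation.} Let $A_1$ be a fibre of $z_A$ on $A$, with value $z_1$. Put $\varepsilon_a=1$ for $a\in A_1$, and $\varepsilon_a=0$ for the other roots of $f$. By interpolation there are $M\geq0$ and $\psi\in t^{-M}\C\{t\}[Y]$ with $\psi(t,a(t))=\varepsilon_at^\l$ for all $a\in Z$. Put
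\[
\phi(Y)=\eta^M\psi(\xi\eta,Y)\in\xi^{-M}R_1[Y].
\]

Embed $R_1$ in ${\cal O}=\mathbf k[[\xi]]$, where $\mathbf k$ is the fraction field of $\C\{\eta,X\}$. We have $\Phi^*f\equiv\prod(Y-a(\xi\eta))$ modulo $\xi^K$. Fix $K'$ greater than all the $\ord_\g(a-b)$ for $a\ne b$. By Hensel's lemma, for $K$ large, $\Phi^*f$ has roots $\tilde a\in{\cal O}$ such that
\begin{equation}\label{cong}
\tilde a\equiv a(\xi\eta),\qquad\phi(\tilde a)\equiv\varepsilon_a\eta^M(\xi\eta)^\l\pmod{\xi^{K'}} .
\end{equation}

If $\varepsilon_a\neq\varepsilon_b$ then $\ord_\g(a-b)\leq\l$. So all the quotients $\phi_{ab}=(\phi(\tilde a)-\phi(\tilde b))/(\tilde a-\tilde b)$ lie in $\cal O$. Their elementary symmetric functions are symmetric polynomials in the $\tilde a$ with coefficients in $R_1[1/\xi]$. They therefore lie in $R_1[1/\xi]\cap{\cal O}=R_1$, and the $\phi_{ab}$ are integral over $R_1$. For the same reason, with a new variable $T$, the polynomial
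\[
g=\prod_{a\in Z}\big(Y-\tilde a-T\phi(\tilde a)\big)
\]
has coefficients in $R_1[T]$. It is a Weierstrass polynomial over $R_2=\C\{\xi,\eta,X,T\}$, equal to $\Phi^*f$ at $T=0$. The differences of its roots are $(\tilde a-\tilde b)(1+T\phi_{ab})$. So its discriminant is that of $\Phi^*f$ times a unit, and $G(g)=G(f)$.

\smallskip
{\it The polynomial $g$ is prepared.} Extend $\Phi^*$ to a local embedding $\iota$ of $S$ in the integral closure of $R_2$ in a large finite Galois extension. The roots of $g$ are the $a'=\iota a+T\phi(\iota a)$, and each $(a'-b')/\iota(a-b)$ is a unit with value $1$. So clusters of $f$ give clusters of $g$. By Theorem \ref{top} the two polynomials have equally many clusters, so there are no others.

Rigid clusters then give rigid clusters with the same configuration. By Theorem \ref{top} again, $g$ has no other rigid cluster. Finally, the Galois permutation group of $g$ is contained in that of $f$. They have the same order, that of the image of $G(f)$ in the symmetric group. So $g$ is prepared.

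\smallskip
{\it The factors merge.} For $0\neq H\in R_2[Y]$, let $\ini H\in\mathbf k[[T]][z]$ be the coefficient of the lowest power of $\xi$ in $H(a_0(\xi\eta)+(\xi\eta)^\l z)$. This operation is multiplicative. By (\ref{cong}) we have, up to factors in $\mathbf k^*$,
\[
\ini g={\cal F}:=\prod_{a\in A}\big(z-z_A(a)-\varepsilon_a\eta^MT\big),\qquad\ini g_Y=\partial_z{\cal F}.
\]
At $(z,T)=(z_0,0)$ we have ${\cal F}\neq0$, $\partial_z{\cal F}=0$ and
\[
\partial_T\big(\partial_z{\cal F}/{\cal F}\big)=\frac{|A_1|\,\eta^M}{(z_0-z_1)^2}\neq0 .
\]
Hence $\partial_z{\cal F}\notin(z-z_0,T)^2$.

Suppose that $g_Y$ has at least $l$ monic irreducible factors. Then it has exactly $l$, and we can number them $H_1,\dots,H_l$ so that $H_j|_{T=0}=\Phi^*h_j$. As $T$ does not divide $\partial_z{\cal F}$, it does not divide $\ini H_j$. So $(\ini H_j)|_{T=0}=\ini\Phi^*h_j$. For $K>n\l$ this is, up to a factor in $\mathbf k^*$, the polynomial (\ref{init}) for $h_j$. It vanishes at $z_0$ for $j=1,2$. Thus $\ini H_1$ and $\ini H_2$ both lie in $(z-z_0,T)$, a contradiction.
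\fin

\noindent{\bf Proof of Theorem \ref{opt}.}
By Lemma \ref{prep} there are prepared polynomials with group $G(f)$. Among them, in any number of variables, choose $g$ so that $g_Y$ has the fewest irreducible factors, counted with multiplicity.

Suppose that a bunch $b_P$ of $g_Y$ is reducible, and fix $B\in P$. By conjugation, each irreducible factor of $b_P$ has a root in common with $b_B$. If $B$ is not rigid, two of these factors have colliding roots, by Proposition \ref{conn}. If $B$ is rigid, take roots $\tau_1,\tau_2$ of $b_B$ from two of the factors. Since $g$ is prepared, $z(\s\tau_1)=z(\tau_2)$ for some $\s\in\Gamma_B$, so $\s\tau_1$ and $\tau_2$ collide. In both cases Lemma \ref{merge} contradicts the choice of $g$. So all the bunches of $g_Y$ are irreducible.

It remains to bring the number $e$ of variables to two. If $e=1$ we add a variable. If $e>2$ we use the classical Zariski-van Kampen argument. Let $E$ be a reduced equation of the union of the discriminants of $g$ and of the $b_P$. We may assume that $E$ is a Weierstrass polynomial in $X_e$. Take a small polydisc $D'\times D$ such that $E$ has no zero near $D'\times\partial D$. Outside the discriminant of $E$, the complement of $E=0$ is a fibre bundle over $D'$. It has a constant section, which extends over the contractible set $D'$. So any such fibre carries generators of the fundamental group of the complement.

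Let $\ell\subset\C^{e-1}$ be a line through $0$ which is not contained in the discriminant of $E$. The plane $\ell\times\C$ contains such fibres for arbitrarily small polydiscs. So restriction to this plane preserves the braid monodromy group of $g$. It also preserves the transitivity of the monodromy on the roots of each $b_P$. The polar of the restriction therefore has as many irreducible factors as there are orbits of pieces, and its bunches are irreducible.

The last assertion of the theorem follows from Theorems \ref{main} and \ref{top}.
\fin

\section{Examples}

\noindent{\bf 1. An irreducible surface which is not quasi-ordinary.}
Let $h=Y^3+X_1Y+X_2$ and $\Delta=4X_1^3+27X_2^2$, and put $f=h^2-X_1\Delta^2$. The two factors $h\pm X_1^{1/2}\Delta$ are smooth and conjugate, so $f$ is irreducible.

For each root $a$ of $h$, the square $h'(a)^2$ divides $\Delta$. Hensel's lemma then gives two roots $a_\pm$ of $f$ with
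\[
a_+-a_-\doteq a_\pm-a\doteq X_1^{1/2}\Delta/h'(a).
\]
The three pairs $\{a_+,a_-\}$ are the children of $Z$. So the tree has two inner vertices $P_1<P_2$, with weights $1$ and $3$. With $D=\dv\Delta$ and $H=\dv X_1$, the labels are $v(P_1)=\frac16D$ and $v(P_2)=\frac23D+\frac12H$. Theorem \ref{conv} gives the type $\{(D;2),\ (2D+H;3)\}$. This agrees with the factorization $f_Y=h_Y\,h$.

\medskip
\noindent{\bf 2. Theorem \ref{conv} fails without (H).}
Consider
\[
f=\big((Y-X_1)^2-p\big)\big((Y+X_1)^2-p\big),
\]
first for $p=X_2^3$ and then for $p=X_1^2-X_2^3$. In both cases all the differences of roots have order $3$ along $(X_1,X_2)=(2t^3,t^2)$. So there is a single inner vertex. We have $\Res_Y(f_i,f_Y)\doteq X_1^2\,p\,(X_1^2-p)$, so the two polynomials have the same type, and their factors have the same degrees. But the labels $v(Z_1,Z_1)=\frac12\dv p$ differ. The components are products of a cusp and a line in the first case, and $A_2$ singularities in the second.

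\medskip
\noindent{\bf 3. In Theorem \ref{opt} one cannot keep the monodromy homomorphism.}
The polynomial $f=Y^3-3X_1^2Y+2X_1^2X_2$ has discriminant $X_1^4(X_2^2-X_1^2)$, up to a constant. Its roots are permuted cyclically around $X_1=0$. So it is irreducible of prime degree, and it has a single bunch.

Let $g$ have the same discriminant divisor and the same braid monodromy homomorphism. After a translation, $g=Y^3-3pY+2q$. The differences of its roots have order $2/3$ along $X_1=0$, so $p=X_1^2p_1$ and $q=X_1^2q_1$. Then $q_1^2-X_1^2p_1^3\doteq X_2^2-X_1^2$, which forces $p_1$ to be a unit. Hence $g_Y=Y^2-X_1^2p_1$ is reducible. So the change of discriminant made in Lemma \ref{merge} cannot be avoided.

\end{document}
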